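\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bD}{\mathbf D}\newcommand{\bW}{\mathbf W}\newcommand{\one}{\mathbf 1}
\newcommand{\norm}{\trianglelefteq}
\DeclareMathOperator{\Aut}{Aut}
\newenvironment{st}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{df}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\title{Regular localities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper concerns the third of Chermak's papers on finite localities, Parts I, II and III being
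[Ch2], [Ch3] and [Ch4]. It gives a short proof of Theorem C, the principal result of Part III. The
other two theorems announced there then follow quickly. A citation such as ``III.2.6'' serves only
to give credit, since no result of Part III is used. The reader should know the definitions of
partial group, locality and saturated fusion system. The published results on which the proof of
Theorem C rests are listed in section 1.

A finite group $G$ has \emph{characteristic $p$} if $C_G(O_p(G))\le O_p(G)$. A locality
$(\cL,\Delta,S)$ on $\cF=\cF_S(\cL)$ is \emph{proper} if $\cF$ is saturated,
$\cF^{cr}\subseteq\Delta$, and $N_\cL(P)$ has characteristic $p$ for all $P\in\Delta$. (With
Chermak's definition of $\cF^{cr}$, saturation is automatic; see [GH].) Let $\cL^s$ be the proper
locality on $\cF$ whose set of objects is the set $\cF^s$ of subcentric subgroups. Put
\[
F^*(\cL^s)=\bigcap\{\cM\norm\cL^s\mid O_p(\cF)C_S(\cM)\subseteq\cM\},\qquad T^*=S\cap F^*(\cL^s),
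\]
\[
\delta(\cF)=\{P\le S\mid P\cap T^*\in\cF^s\}.
\]
A proper locality on $\cF$ is \emph{regular} when its set of objects is $\delta(\cF)$.

For $X\subseteq\cL$, the centralizer $C_\cL(X)$ consists of those $g$ for which every $x^g$
($x\in X$) is defined and equals $x$. We write $[X,Y]=\one$ if every product $x^{-1}y^{-1}xy$
($x\in X$, $y\in Y$) is defined and equals $\one$. For $\cN\norm\cL$, let $O^p_\cL(\cN)$ be the
intersection of all $\cK\norm\cL$ with $\cK(S\cap\cN)=\cN$, and put $O^p(\cL)=O^p_\cL(\cL)$.

\begin{st}{Theorem C (Chermak)}
Suppose that $(\cL,\Delta,S)$ is a regular locality on $\cF$ and that $\cN\norm\cL$. Put
$T=S\cap\cN$ and $\cE=\cF_T(\cN)$.
\begin{itemize}
\item[(1)] $\cN$ is a regular locality on $\cE$, and
$\delta(\cE)=\{V\le T\mid C_S(\cN)V\in\delta(\cF)\}$.
\item[(2)] $C_\cL(\cN)\norm\cL$, $[\cN,C_\cL(\cN)]=\one$, and
$C_\cL(\cN)=O^p_{N_\cL(T)}(C_\cL(T))\,C_S(\cN)$.
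\end{itemize}
\end{st}

In particular every partial subnormal subgroup $\cK$ of a regular locality is regular. Such a $\cK$
is a \emph{component} if $\cK=O^p(\cK)$ and $\cK/Z(\cK)$ is simple, where
$Z(\cK)=\cK\cap C_S(\cK)$. Let $E(\cL)$ be the partial subgroup generated by the components, and put
$F^*(\cL)=\cL\cap F^*(\cL^s)$.

\begin{st}{Theorem D (Chermak)}
Suppose that $\cL$ is a regular locality on $\cF$ whose distinct components are
$\cK_1,\dots,\cK_n$. Then $E(\cL)=\cK_1\cdots\cK_n\norm\cL$ and $F^*(\cL)=O_p(\cF)E(\cL)$, with
$[O_p(\cF),E(\cL)]=\one$ and $[\cK_i,\cK_j]=\one$ for $i\ne j$. Also
$C_S(F^*(\cL))\subseteq F^*(\cL)$. Finally $H=N_\cL(T^*)$ is a group, it acts on the whole of $\cL$
by conjugation, and $\cL=F^*(\cL)H$.
\end{st}

\begin{st}{Theorem E (Chermak)}
Suppose that $(\cL,\Delta,S)$ is a regular locality on $\cF$.
\begin{itemize}
\item[(a)] The inclusion of a partial normal subgroup in $\cL$ is a homomorphism between regular
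localities.
\item[(b)] For fully normalized $X\le T^*$, exactly one regular locality $\cL_X$ on $N_\cF(X)$ is a
subset of $\cL$ whose inclusion is a homomorphism.
\item[(c)] If $Z\norm\cL$ and $Z\le C_S(O^p(\cL))$, then $\cL\to\cL/Z$ is a homomorphism between
regular localities.
\end{itemize}
\end{st}

We know of two earlier proofs. Chermak's uses a refinement of the Alperin--Goldschmidt theorem, a
normality criterion for subgroups generated by local data, and three successive reductions from $\cL$
down to $\cN$. Henke's memoir [He4], which is the closest work to ours, repairs and simplifies that
proof and adds new results. It keeps the same plan, and develops for the purpose the theories of
commuting partial normal subgroups, of $\cN$-replete localities, and of central products of partial
groups. Aschbacher [As] proved analogous theorems for fusion systems, but the dictionary [CH] between
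the two settings itself depends on Theorem C. We use none of these works, nor Theorem B of [He2],
which rests on [As].

Our proof starts from the same foundations as the earlier ones, and replaces the apparatus just
described by three observations.
\begin{itemize}
\item[(1)] A $p'$-element which centralizes a ``$T$-centric'' subgroup centralizes $T$ (3.3). Hence a
$T$-centric subgroup $X$ is subcentric as soon as $XT$ is (3.6). This supplies the objects that are
needed, and it also proves $E$-balance in a few lines.
\item[(2)] Under one condition on $\Delta$, the partial group $N_\cL(T)$ acts on $\cN$. Then
$C_\cL(\cN)$ is the kernel of a homomorphism, and its normality is nearly formal (4.2).
\item[(3)] $F^*(\cL)$ is the product of $O_p(\cF)$ with certain minimal partial normal subgroups,
each of which either lies in $\cN$ or centralizes $\cN$ (6.2). Theorem C(1) then follows from the
modular law in $S$, with no reductions.
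\end{itemize}

Several ideas are borrowed. Changing the set of objects to suit $\cN$ is Chermak's method, and our
objects $UV$ are modelled on III.3.7 and III.5.6. The notion of an $\cN$-radical object and Lemma 2.2
come from [He4], which builds on Molinier [Mo]. Lemma 3.2(b) corresponds to III.2.6. The commutator
argument in 3.3 occurs in III.3.10, III.4.3 and [He4, Chapter 1]. Theorem 5.1 is a counterpart of
[He2, Theorem B], and uses the construction of III.1.2. Point (3) imitates the classical description
of $F^*(G)/F(G)$ as the socle of $F(G)C_G(F(G))/F(G)$ [HB, X.13]. All of these steps are proved
below.

\section*{Section 1: Background}

Maps are written on the right. The set of words in $X$ is $\bW(X)$, and $\Pi:\bD\to\cL$ is the
product. For a word $w$, $S_w$ is the set of elements of $S$ which stay in $S$ under successive
conjugation by the entries of $w$. We say that $w\in\bD$ \emph{via} $P$ if $P\in\Delta$ and
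$P\le S_w$. A set of subgroups of $S$ is \emph{$\cF$-closed} if it is closed under $\cF$-conjugacy
and under taking overgroups in $S$.

\begin{df}{1.1 (Groups)} See [KS, 8.2] and [He2, Section 2].
\begin{itemize}
\item[(a)] If $P\le S$ normalizes $D\le S$ and $N_D(P)\le P$, then $D\le P$.
\item[(b)] Characteristic $p$ is inherited by subnormal subgroups, and by normalizers and
centralizers of $p$-subgroups.
\item[(c)] Let a $p'$-element $y$ act on a $p$-group $W$. If $[W,y,y]=1$ then $[W,y]=1$. The same
conclusion holds if $X$ is a $p$-group, $\langle y\rangle\times X$ acts on $W$, and $y$ centralizes
$C_W(X)$ (Thompson's $A\times B$ lemma).
\end{itemize}
\end{df}

\begin{df}{1.2 (Localities)} Let $(\cL,\Delta,S)$ be a locality on $\cF$. See [Ch2, Section 2], and
for (d) see [Ch1, Section 2] with [AKO, I.3.10], or [GH].
\begin{itemize}
\item[(a)] $S_w$ is a subgroup, and $w\in\bD$ if and only if $S_w\in\Delta$. In that case
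$S_w\le S_{\Pi(w)}$, and on $S_w$ conjugation by $\Pi(w)$ agrees with conjugation along $w$.
\item[(b)] Let $P\in\Delta$. Then $N_\cL(P)$ is a group. Each $\cF$-morphism defined on $P$ is
conjugation by some $g\in\cL$, and $g$ conjugates $N_\cL(P)$ isomorphically onto $N_\cL(P^g)$,
compatibly with products. There is $g$ such that $N_S(P)\le S_g$ and $N_S(P^g)$ is Sylow in
$N_\cL(P^g)$.
\item[(c)] Every $p$-subgroup of $\cL$ is conjugate into $S$, and $S$ acts on $\cL$ by automorphisms.
\item[(d)] If $\cF^c\subseteq\Delta$ then $\cF$ is saturated.
\end{itemize}
\end{df}

\begin{df}{1.3 (Partial normal subgroups)} Let $\cN$ and $\cM$ be partial normal subgroups of a
locality $\cL$, and put $T=S\cap\cN$. See [Ch2, Sections 3 and 4] and [He1].
\begin{itemize}
\item[(a)] $T$ is strongly closed, and is a maximal $p$-subgroup of $\cN$. If $n\in\cN$ and
$x\in S_n$ then $x^{-1}x^n=(n^{-1})^xn\in T$.
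\item[(b)] Each $g\in\cL$ is a product $nh$ with $n\in\cN$, $h\in N_\cL(T)$ and $S_g=S_{(n,h)}$ (the
Frattini and Splitting Lemmas).
\item[(c)] $\cN\cM\norm\cL$ and $S\cap\cN\cM=T(S\cap\cM)$. Each $g\in\cN\cM$ is a product $nm$ with
$n\in\cN$, $m\in\cM$ and $S_g=S_{(n,m)}$.
\item[(d)] $\cN$ is the kernel of a homomorphism onto a locality $\cL/\cN$. The partial normal
subgroups of $\cL/\cN$ correspond to those of $\cL$ containing $\cN$. For $X\le S$, the preimage of
the image of $X$ is $\cN X$.
\end{itemize}
\end{df}

Let $\cF$ now be saturated. From [AKO, Part I] we use the extension axiom, Alperin's fusion theorem,
and the saturation of normalizers and centralizers. If $X$ is fully normalized and $X'$ is conjugate
to $X$, then some morphism $N_S(X')\to N_S(X)$ carries $X'$ to $X$. A subgroup having a central
series of strongly closed subgroups is normal in $\cF$ [AKO, I.4.6]. Recall that $\cF$ is
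\emph{constrained} if $O_p(\cF)$ is centric, and that $X$ is \emph{subcentric} if
$O_p(N_\cF(X'))\in\cF^c$ for each fully normalized conjugate $X'$ of $X$.

\begin{df}{1.4 (Subcentric subgroups)} See [He2, Proposition 2 and Section 3].
\begin{itemize}
\item[(a)] $\cF^s$ is $\cF$-closed and contains $\cF^c$. A fully centralized subgroup $X$ is
subcentric if and only if $C_\cF(X)$ is constrained.
\item[(b)] If $Q\norm\cF$ and $P\le S$, then $P\in\cF^s$ if and only if $PQ\in\cF^s$.
\item[(c)] If $X$ is fully normalized and $P\le N_S(X)$, then $P\in N_\cF(X)^s$ if and only if
$PX\in\cF^s$. If $X$ is fully centralized and $P\in C_\cF(X)^s$, then $PX\in\cF^s$.
\end{itemize}
\end{df}

\begin{df}{1.5 (Proper localities)} See [He2, Theorem A, Propositions 1 and 5, Section 6] and, for
(c), [He3, Theorem C(a)]. These results are also in Part II.
\begin{itemize}
\item[(a)] The sets of objects of the proper localities on $\cF$ are the $\cF$-closed sets $\Delta$
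with $\cF^{cr}\subseteq\Delta\subseteq\cF^s$. Up to an isomorphism which is the identity on $S$, the
proper locality $\cL$ with objects $\Delta$ is the \emph{restriction} of $\cL^s$ to $\Delta$,
obtained by keeping only the elements and words $w$ with $S_w\in\Delta$.
\item[(b)] $O_p(\cF)$ is the largest subgroup $O_p(\cL)$ of $S$ normalized by $\cL$. An object $P$
lies in $\cF^{cr}$ if and only if $P=O_p(N_\cL(P))$.
\item[(c)] Intersection with $\cL$ is an isomorphism from the poset of partial normal subgroups of
$\cL^s$ to that of $\cL$. It therefore preserves intersections and products.
\end{itemize}
\end{df}

\section*{Section 2: The basic setup}

\begin{df}{2.1 (Notation)}
From now on $(\cL,\Delta,S)$ is a proper locality on $\cF$, regarded as a restriction of $\cL^s$, and
$\cN\norm\cL$. Put
\[
T=S\cap\cN,\quad C=C_S(T),\quad O=O_p(\cF),\quad \cL_T=N_\cL(T),\quad \cC_T=C_\cL(T).
\]
A \emph{$p'$-element of $\cN$} is an element of order prime to $p$ in one of the groups $N_\cN(P)$,
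$P\in\Delta$. An object $P$ is \emph{$\cN$-radical} if $O_p(N_\cN(P))\le P$, that is, if
$O_p(N_\cN(P))=P\cap T$.
\end{df}

The groups $N_\cN(P)$, $P\in\Delta$, have characteristic $p$. By 1.5(b), the members of $\cF^{cr}$
are $\cN$-radical. By 1.3(b), a partial normal subgroup which lies in $S$ lies in $O$. Note also that
$(\cL_T,\Delta,S)$ is a locality, and that $\cC_T\norm\cL_T$ is the kernel of its action on $T$. The
next two proofs do not use properness, so they apply to this pair as well.

\begin{st}{Lemma 2.2}
Let $\cY$ consist of $T$ and the $p'$-elements of the groups $N_\cN(P)$ with $P$ $\cN$-radical. Then
each $n\in\cN$ is the product of a word $w\in\bW(\cY)$ with $S_w=S_n$.
\end{st}

\begin{proof}
We use downward induction on the order of $P=S_n$. It is enough to achieve $P\le S_w$. If $T\le P$
then $n\in N_\cN(P)$ and $T$ is a normal Sylow subgroup of this group, by 1.3(a). So $P$ is
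$\cN$-radical, and $N_\cN(P)$ is generated by elements of $\cY$.

Suppose $T\nleq P$. Choose $g$ as in the last sentence of 1.2(b), write $g=ah$ with $a\in\cN$ as in
1.3(b), and put $Q=P^a$. Conjugation by $h$ shows that $N_T(Q)$ is Sylow in $N_\cN(Q)$. Hence there
is $m\in N_\cN(Q)$ such that $b=n^{-1}am$ conjugates $N_T(P^n)$ into $T$. Then $S_a\ge N_S(P)>P$ and
$S_b\ge P^nN_T(P^n)>P^n$, so induction applies to $a$ and to $b^{-1}$. If $Q$ is not $\cN$-radical
then $S_m\ge QO_p(N_\cN(Q))>Q$, and induction applies to $m$. If $Q$ is $\cN$-radical then $m$ is a
product of elements of $\cY\cap N_\cN(Q)$. As $n=amb^{-1}$ via $P$, we may concatenate the three
words.
\end{proof}

\begin{st}{Corollary 2.3}
\textup{(a)} If $\cN\nsubseteq S$ then $\cN$ has a non-identity $p'$-element.

\textup{(b)} Let $\cK\norm\cL$ with $\cK\subseteq\cN$. Then $\cN=\cK T$ if and only if $\cK$ contains
every $p'$-element of $\cN$. In particular $\cN=O^p_\cL(\cN)T$.
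\end{st}

\begin{proof}
Point (a) is immediate from 2.2. By 1.3(d), $\cN=\cK T$ if and only if $\cN$ and $T$ have the same
image in $\cL/\cK$. If they do, then $p'$-elements of $\cN$ have trivial image. The converse follows
from 2.2.
\end{proof}

\section*{Section 3: $T$-centric subgroups}

\begin{df}{Definition 3.1}
A subgroup $X\le S$ is \emph{$T$-centric} if $C_T(X')\le X'$ for every $\cF$-conjugate $X'$ of $X$.
\end{df}

We do not require $X\le T$. The $T$-centric subgroups form an $\cF$-closed set.

\begin{st}{Lemma 3.2} Let $P\in\Delta$ and put $U=P\cap T$.
\begin{itemize}
\item[(a)] If $X\le S$ is fully normalized then $XC_T(X)$ is $T$-centric.
\item[(b)] If $P$ is $\cN$-radical then $U$ is $T$-centric.
\item[(c)] If $U$ is $T$-centric then its centralizer in $N_\cN(P)$ is $Z(U)$.
\end{itemize}
\end{st}

\begin{proof}
(a) Let $\varphi$ be a morphism defined on $XC_T(X)$. Some morphism on $N_S(X\varphi)$ carries
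$X\varphi$ to $X$, so $|C_T(X\varphi)|\le|C_T(X)|$. Thus $C_T(X\varphi)=C_T(X)\varphi$.

(b) After conjugating $N_S(U)$, which contains $P$, we may assume that $U$ is fully normalized. As
$U=O_p(N_\cN(P))$, we have $N_{C_T(U)}(P)\le U$. Then $C_T(U)\le U$ by 1.1(a), and (a) applies.

(c) After conjugating we may assume that $N_T(P)$ is Sylow in $N_\cN(P)$. The centralizer of $U$ is
normal in $N_\cN(P)$, so it has characteristic $p$ and has the central Sylow subgroup $Z(U)$. It
therefore equals $Z(U)$.
\end{proof}

\begin{st}{Lemma 3.3}
Let $P\in\Delta$ and let $y\in N_\cL(P)$ be a $p'$-element. Assume that either
\begin{itemize}
\item[(i)] $y$ centralizes a $T$-centric subgroup $X$ of $P$, or
\item[(ii)] $y\in\cA$ for some $\cA\norm\cL$, and $y$ centralizes $\cA\cap\cN$.
\end{itemize}
Then $y$ centralizes both $N_\cN(P)$ and $T$.
\end{st}

\begin{proof}
Put $N=N_\cN(P)$ and $W=O_p(N)$; both are normal in $N_\cL(P)$. In case (i), conjugating $WP$ into
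$S$ shows that $C_W(X)\le X$. In case (ii), $[W,y]\subseteq\cA\cap\cN$. Either way $[W,y]=1$ by
1.1(c). For $n\in N$ we then have $z=[n,y]\in C_N(W)\le W$, so that $n^{y^k}=nz^k$ for all $k$.
Taking for $k$ the order of $y$ gives $z=1$. Thus $y$ centralizes $N$.

If $T\le P$ then $T\le N$ and we are done. Otherwise $y$ normalizes the larger object $PN_T(P)$, and
we repeat the argument with that object.
\end{proof}

\begin{st}{Lemma 3.4}
Let $n\in\cN$ and let $U\le S_n\cap T$ be $T$-centric. Then $C\le S_n$, and $(UV)^n=U^nV$ for every
$V\le C$.
\end{st}

\begin{proof}
Put $P=S_n$. For $c\in C\cap P$, 1.3(a) gives $c^{-1}c^n\in C_T(U^n)\le U^n$. So $C\cap P\le P^n$,
and it only remains to prove that $C\le P$.

Let $c\in N_C(P)$. As $P^n\le TP$, we have $[P^n,c]\le[P,c]\le C\cap P\le P^n$. Hence
$(c^{-1},n^{-1},c,n)\in\bD$ via $P^n$. Its product $c^{-1}c^n=(n^{-1})^cn$ lies in $N_\cN(P^n)$ and
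centralizes $P^n\cap T$, so it lies in $T$ by 3.2(c). Thus $c^n\in S$, which means that $c\in P$. Now
apply 1.1(a).
\end{proof}

\begin{st}{Lemma 3.5}
Assume $\Delta=\cF^s$, and let $X\le S$ be fully centralized. Then $C_\cF(X)$ is generated by the
conjugations by elements of $C_S(X)$, and by $p'$-elements which centralize $X$ and normalize an
object $P$ with $X\le P\le XC_S(X)$.
\end{st}

\begin{proof}
By Alperin's theorem, $C_\cF(X)$ is generated by inner automorphisms of $C_S(X)$ and by
$p'$-automorphisms of subgroups $Q\in C_\cF(X)^c$. Such an automorphism extends to $P=QX$, acting
trivially on $X$. As $P\in\Delta$ by 1.4(c), it is induced by a $p'$-element of $N_\cL(P)$.
\end{proof}

\begin{st}{Proposition 3.6}
If $X$ is $T$-centric and $XT\in\cF^s$, then $X\in\cF^s$.
\end{st}

\begin{proof}
By 1.5(c) we may take $\Delta=\cF^s$. If $X\le S_g$ and $g=nh$ as in 1.3(b), then
$X^gT=(X^nT)^h=(XT)^h$. So the hypothesis passes to conjugates of $X$, and we may assume that $X$ is
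fully centralized. Let $G$ be the centralizer of $X$ in the group $N_\cL(XT)$. It has characteristic
$p$ and contains $C_S(X)$. If $B$ is a $p$-subgroup of $G$, then conjugating $BXT$ into $S$ shows
that $|B|\le|C_S(X)|$. So $C_S(X)$ is Sylow in $G$. By 3.3(i) the $p'$-elements in 3.5 centralize
$T$, and hence lie in $G$. Therefore $C_\cF(X)=\cF_{C_S(X)}(G)$, which is constrained.
\end{proof}

\section*{Section 4: $\cN^\perp$}

\begin{df}{Definition 4.1}
$\cL$ is \emph{adapted to $\cN$} if
\[
S_u\cap S_v\cap TC\in\Delta\qquad\text{for all }u\in\bD\cap\bW(\cN)\text{ and }v\in\bD\cap\bW(\cL_T).
\]
\end{df}

This condition already implies the second half of Theorem C.

\begin{st}{Proposition 4.2}
Assume that $\cL$ is adapted to $\cN$, and put $\cZ=C_\cL(\cN)$.
\begin{itemize}
\item[(a)] Conjugation defines a homomorphism $\cL_T\to\Aut(\cN)$ with kernel $\cZ$. Every
$\cL_T$-invariant partial normal subgroup of $\cN$ is a partial normal subgroup of $\cL$.
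\item[(b)] $[\cN,\cZ]=\one$, $\cZ\norm\cL$, and $\cN\cap\cZ\le O$.
\item[(c)] $\cZ$ contains every $p'$-element of $\cC_T$, and $\cZ=O^p_{\cL_T}(\cC_T)C_S(\cN)$.
\end{itemize}
\end{st}

\begin{proof}
(a) Let $u=(n_1,\dots,n_k)$ and $v$ be as in 4.1, and put $h=\Pi(v)$ and $X=S_u\cap S_v$. By 1.3(a)
the successive conjugates of $X$ along $u$ lie in $XT\le S_v$. Hence
\[
v^{-1}\circ(n_1)\circ v\circ\cdots\circ v^{-1}\circ(n_k)\circ v\in\bD\quad\text{via }X^h.
\]
By associativity, each $n_i^h$ is defined, $\Pi(n_1^h,\dots,n_k^h)=\Pi(u)^h$, and conjugation by $h$
on $\cN$ is the composite of the conjugations by the entries of $v$. This gives the homomorphism. Its
kernel is $\cZ$, since $\cZ\subseteq\cL_T$. Next, suppose that $x^g$ is defined, and write $g=nh$ as
in 1.3(b). Then $(h^{-1},n^{-1},x,n,h)\in\bD$, so that
\[
x^g=(x^n)^h.\tag{$*$}
\]
This proves the second assertion.

(b) Let $n\in\cN$, $z\in\cZ$ and $P=S_{(z^{-1},n,z)}$. Then $P\le S_{n^z}=S_n$, so
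$(n^{-1},z^{-1},n,z)\in\bD$ via $P^n$, and the product is $\one$. In particular
$(z^{-1})^n=z^{-1}$, so $\cN$ centralizes $\cZ$. As $\cZ\norm\cL_T$ by (a), $(*)$ gives
$\cZ\norm\cL$. A $p'$-element of $\cN\cap\cZ$ is central in a group $N_\cN(Q)$ of characteristic $p$,
and so is trivial. Thus $\cN\cap\cZ\le O$ by 2.3(a).

(c) Let $y$ be a $p'$-element of $\cC_T$. By (a) and 2.2, in order to prove $y\in\cZ$ it suffices to
show that $y$ centralizes each $n\in N_\cN(P)$ with $P$ $\cN$-radical. Take $u=(n,\dots,n)$ and
$v=(y,\dots,y)$, of lengths the orders of $n$ and $y$. Then $n$ normalizes $S_u$ and $y$ normalizes
$S_v$. Put $U=S_u\cap T$ and $V=S_v\cap C$. By 3.2(b) $U$ is $T$-centric, so by 3.4 $n$ normalizes
$UC$ and $UV$. In particular $C\le S_u$. As also $T\le S_v$, we obtain
$UV=S_u\cap S_v\cap TC\in\Delta$. Now $y$ centralizes $U$ and normalizes $V$, so $y$ centralizes $n$
by 3.3(i).

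Put $\cK=O^p_{\cL_T}(\cC_T)$. By 2.3(b), $\cK\subseteq\cZ\subseteq\cC_T=\cK C$. Hence
$\cZ=\cK(\cZ\cap C)=\cK C_S(\cN)$.
\end{proof}

\begin{st}{Lemma 4.3}
Assume $\Delta=\cF^s$, and put
\[
\Delta_0=\{P\le S\mid P\cap T\text{ is $T$-centric and }T(P\cap C)\in\cF^s\}.
\]
Then $\Delta_0$ is $\cF$-closed, $\cF^{cr}\subseteq\Delta_0\subseteq\cF^s$, and the restriction
$\cL_0$ of $\cL$ to $\Delta_0$ is adapted to $\cN_0=\cN\cap\cL_0$. For $u\in\bW(\cN)$, we have
$S_u\in\Delta_0$ if and only if $S_u\cap T$ is $T$-centric.
\end{st}

\begin{proof}
Given $P\le S$, write $U=P\cap T$ and $V=P\cap C$. Let $P\in\Delta_0$. Then $UV\in\cF^s$ by 3.6, so
$P\in\cF^s$. If $P\le S_g$ and $g=nh$ as in 1.3(b), then $(UV)^g=U^gV^h$ by 3.4, where $V^h\le C$ and
$TV^h=(TV)^h$. So $P^g\in\Delta_0$. Closure under overgroups is clear.

Now let $P\in\cF^{cr}$, so that $U$ is $T$-centric by 3.2(b). After conjugating $N_S(TV)$, which
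contains $P$, we may assume that $TV$ is fully normalized. Put $G=N_\cL(P)$ and $K=G\cap\cC_T$. By
3.3(i),
\[
O^p(C_G(U))\le K\le C_G(U)\norm G.
\]
So $K$ is subnormal in $G$. Hence $K$ has characteristic $p$, and $O_p(K)=K\cap O_p(G)=K\cap P=V$.
Therefore $N_{C_S(TV)}(P)\le C_K(V)\le V$, and 1.1(a) gives $C_S(TV)\le P\cap C=V$. Thus $TV$ is
centric, and $P\in\Delta_0$.

Finally let $u\in\bW(\cN)$, with $S_u\cap T$ $T$-centric. Applying 3.4 to each entry gives
$C\le S_u$. As $TC$ is centric, $S_u\in\Delta_0$. If also $v\in\bW(\cL_T)$ and $S_v\in\Delta_0$, then
$S_u\cap S_v\cap TC$ contains $(S_u\cap T)(S_v\cap C)$, which lies in $\Delta_0$.
\end{proof}

\begin{df}{Definition 4.4}
For any $\Delta$, let $\cN^s\norm\cL^s$ correspond to $\cN$ under 1.5(c), and form $\cL_0$ and
$\cN_0$ from $\cN^s$ as in 4.3. Let $\cN^\perp\norm\cL$ correspond, by way of $\cL^s$, to
$C_{\cL_0}(\cN_0)\norm\cL_0$. Put $R=S\cap\cN^\perp=C_S(\cN_0)$.
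\end{df}

Thus $R$ is strongly closed, and $\cN\cap\cN^\perp\le O$ by 4.2(b).

\begin{st}{Lemma 4.5}
Assume $\Delta=\cF^s$. Then $\cF_T(\cN)=\cF_T(\cN_0)$, $R=C_S(\cN)$, each element of $\cN$
centralizes $R$, and $TR\in\cF^s$.
\end{st}

\begin{proof}
The set $\cY$ of 2.2 lies in $\cN_0$, by 3.2(b) and 4.3. This gives the first three assertions. As
$X=TR$ is normal in $S$, it is fully centralized. Let $y\in N_\cL(P)$ be one of the $p'$-elements in
3.5. Then $P=T(P\cap C)\in\Delta_0$, so $y\in\cN^\perp$ by 4.2(c). The group $N_{\cN^\perp}(P)$ has
characteristic $p$, and $y$ centralizes its normal Sylow subgroup $R$. So $y=\one$. Thus $C_\cF(X)$
is the fusion system of a $p$-group, and is constrained.
\end{proof}

\section*{Section 5: The fusion system of $\cN$}

In this section $\Delta=\cF^s$ and $\cE=\cF_T(\cN)$. Put $\Gamma=\{U\le T\mid UR\in\cF^s\}$. Let
$\cN_\Gamma$ be the set of all $n\in\cN$ with $S_n\cap T\in\Gamma$, with the product restricted to
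the words $w\in\bW(\cN)$ such that $S_w\cap T\in\Gamma$. These words are in $\bD$, because
$R\le S_w$.

\begin{st}{Theorem 5.1}
\textup{(a)} $\cE$ is saturated, $\Gamma=\cE^s$, and $(\cN_\Gamma,\Gamma,T)$ is a proper locality on
$\cE$. Its restriction to $\cE^c$ is $\cN_0$.

\textup{(b)} If $U\in\cE^s$, $V\le R$ and $TV\in\cF^s$, then $UV\in\cF^s$.
\end{st}

\begin{proof}
By 4.2(a) and 4.5, $N_{\cL_0}(T)$ induces automorphisms of $\cE$. So 1.3(b), applied in $\cL_0$,
shows that
\begin{itemize}
\item[(1)] each $\cF$-morphism between subgroups of $T$ has the form $\psi\alpha$, with $\psi$ in
$\cE$ and $\alpha\in\Aut_\cF(T)\cap\Aut(\cE)$.
\end{itemize}
Hence $\cE^c$ is the set of $T$-centric subgroups of $T$, and $\cE^c\subseteq\Gamma$ by 3.6 and 4.5.

As $\cN$ centralizes $R$, $\Gamma$ is $\cE$-closed. So the set of words admitted in $\cN_\Gamma$ is
closed under taking segments, under replacing a segment by its product, and under
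$w\mapsto w^{-1}\circ w$. Thus $\cN_\Gamma$ is a partial group whose domain is determined by
$\Gamma$, and by 1.3(a) it is a locality. By 4.3 its restriction to $\cE^c$ is $\cN_0$, so its fusion
system is $\cE$. Then $\cE$ is saturated by 1.2(d). For $U\in\Gamma$ the group $N_\cN(U)$ is normal
in $N_{N_\cL(UR)}(U)$, and so has characteristic $p$. Hence $\cN_\Gamma$ is proper, and
$\Gamma\subseteq\cE^s$. The reverse inclusion is the case $V=R$ of (b).

It remains to prove (b). In (1), $\psi$ extends by the identity on $R$, and $\alpha$ extends to $TR$
by the extension axiom. Replacing $(U,V)$ by $(U\psi\alpha,V\alpha)$, we may therefore assume that
$U$ is fully normalized in $\cF$. Then $U$ is fully normalized in $\cE$, since $N_T(U')$ embeds in
$N_T(U)$ for each conjugate $U'$. So $Q=O_p(N_\cE(U))$ is $\cE$-centric, and $QV\in\cF^s$ by 3.6.

We claim that $Q\norm N_\cF(U)$. Let $\varphi=\psi\alpha$ be an $\cF$-morphism defined on a subgroup
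between $U$ and $N_T(U)$, with $U\varphi=U$. Then $U\psi=U\alpha^{-1}$ is fully normalized in $\cE$,
so there is an $\cE$-isomorphism $\chi:N_T(U\psi)\to N_T(U)$ with $U\psi\chi=U$. Now
$\varphi=(\psi\chi)(\chi^{-1}\alpha)$. The first factor is a morphism of $N_\cE(U)$, and the second
is an automorphism of the fusion system $N_\cE(U)$. So both factors map elements of $Z_i(Q)$ into
$Z_i(Q)$, for each term of the upper central series of $Q$. These terms are thus strongly closed in
$N_\cF(U)$, and the claim follows.

Now $QV\in N_\cF(U)^s$ by 1.4(c), so $V\in N_\cF(U)^s$ by 1.4(b), and $UV\in\cF^s$ by 1.4(c).
\end{proof}

\section*{Section 6: $F^*(\cL)$ and $\delta(\cF)$}

We return to an arbitrary $\Delta$. Note that $C_\cL(O)\norm\cL$, being the kernel of
$\cL\to\Aut(O)$.

\begin{df}{Definition 6.1}
An \emph{atom} of $\cL$ is a partial normal subgroup which is minimal subject to being contained in
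$C_\cL(O)$ and not in $S$. The product of all the atoms is denoted $A(\cL)$.
\end{df}

Since ``not in $S$'' is equivalent here to ``not in $O$'', atoms correspond to atoms under 1.5(c).

\begin{st}{Lemma 6.2}
If $\cL$ is adapted to $\cN$, then each atom lies in exactly one of $\cN$ and $C_\cL(\cN)$. In
general, each atom lies in exactly one of $\cN$ and $\cN^\perp$.
\end{st}

\begin{proof}
The second statement follows from the first, applied to $\cL_0$. By 4.2(b) no atom lies in both. Let
$\cA$ be an atom not contained in $\cN$. Then $\cA\cap\cN\le O$ by minimality, so $\cA$ centralizes
$\cA\cap\cN$. By 2.3(a) $\cA$ has a $p'$-element $y\ne\one$. Then $y\in\cC_T$ by 3.3(ii), and
$y\in C_\cL(\cN)$ by 4.2(c). Thus $\cA\cap C_\cL(\cN)\nsubseteq S$, and minimality gives
$\cA\subseteq C_\cL(\cN)$.
\end{proof}

\begin{st}{Proposition 6.3}
$A(\cL)\subseteq\cN$ if and only if $T\in\cF^s$. If $O\le T$, these conditions are also equivalent to
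$R\le T$.
\end{st}

\begin{proof}
We may take $\cL=\cL_0$. Suppose that $A(\cL)\subseteq\cN$ and $O\le T$. Then $C_\cL(\cN)$ lies in
$C_\cL(O)$ and contains no atom, so $R\le O\le T$. Next, $R\le T$ implies $T\in\cF^s$, by 4.5. If we
assume only that $A(\cL)\subseteq\cN$, then what has been proved applies to $O\cN$ and gives
$OT\in\cF^s$, so again $T\in\cF^s$, by 1.4(b).

Conversely let $T\in\cF^s$. Then $T\in\Delta_0$, so $\cL_T$ is a group of characteristic $p$ with
Sylow subgroup $S$. Suppose that some atom $\cA$ is not in $\cN$. By 6.2, $\cA\subseteq C_\cL(\cN)$,
so $\cA$ is a normal subgroup of $\cL_T$. The subgroup $O_p(\cA)$ of $S$ is normalized by $\cL_T$ and
centralized by $\cN$, so it lies in $O$ by 1.3(b). It is therefore central in $\cA$. As $\cA$ has
characteristic $p$, we obtain $\cA=O_p(\cA)\le S$, a contradiction.
\end{proof}

\begin{st}{Corollary 6.4}
\textup{(a)} $F^*(\cL)=OA(\cL)$. This is the smallest $\cM\norm\cL$ such that $O\subseteq\cM$ and
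$S\cap\cM\in\cF^s$. Moreover $C_S(F^*(\cL^s))\le T^*$.

\textup{(b)} $\delta(\cF)$ is $\cF$-closed, and $\cF^{cr}\subseteq\delta(\cF)\subseteq\cF^s$. For
$P\le S$, we have $P\in\delta(\cF)$ if and only if $OP\in\delta(\cF)$.
\end{st}

\begin{proof}
Point (a) follows from 6.3 and 4.5 for $\cL^s$, and then from 1.5(c) for $\cL$. As $T^*$ is strongly
closed, $\delta(\cF)$ is an $\cF$-closed subset of $\cF^s$. If $P\in\cF^{cr}$ then $P\cap T^*$ is
$T^*$-centric by 3.2(b), and hence subcentric by 3.6. The last assertion follows from 1.4(b), since
$OP\cap T^*=O(P\cap T^*)$.
\end{proof}

\begin{st}{Lemma 6.5}
Assume that $\cL$ is adapted to $\cN$, and that $(\cN,\Sigma,T)$ is a proper locality for some
$\Sigma$. Then $O_p(\cN)=O\cap T$, and $A(\cN)$ is the product $\cK$ of those atoms of $\cL$ which
lie in $\cN$.
\end{st}

\begin{proof}
By 4.2(a), $\cL_T$ acts on $\cN$ by automorphisms preserving $T$. It therefore preserves $O_p(\cN)$
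and permutes the atoms of $\cN$. Let $\cB$ be the product of the atoms of $\cN$ not contained in
$\cK$. Then $O_p(\cN)$, $A(\cN)$ and $\cB$ are partial normal in $\cL$, by 4.2(a). In particular
$O_p(\cN)=O\cap T$. So an atom of $\cL$ lying in $\cN$ contains an atom of $\cN$, and then lies in
$A(\cN)$ by minimality. Thus $\cK\subseteq A(\cN)$.

Suppose that the inclusion is proper. Then $\cB\nsubseteq S$, so $\cB$ has a $p'$-element
$y\ne\one$. Since $[O,y]\le O\cap T$ and $\cB$ centralizes $O\cap T$, we have $[O,y]=1$. So
$\cB\cap C_\cL(O)$ contains an atom of $\cL$, and that atom lies in $\cB\cap\cK$. But 6.2, applied to
$\cK\norm\cN$, gives $\cB\cap\cK\subseteq\cK^\perp\cap\cK\le T$, a contradiction.
\end{proof}

\section*{Section 7: Regular localities}

\begin{proof}[Proof of Theorem C]
Let $\Delta=\delta(\cF)$, and apply section 5 to $\cN^s\norm\cL^s$. For the moment $\cE$ denotes
$\cF_T(\cN^s)$. Put $T_1=T\cap T^*$, $R_1=R\cap T^*$ and $T_0=T\cap A(\cN_0)$.

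By 4.3 and 5.1(a), Lemma 6.5 applies to $\cN_0\norm\cL_0$. With 6.2, 6.4(a) and 1.3(c) it gives
$T^*=OT_0R_1$. The group $T\cap OR$ is normalized by $\cN_0$ and contains $O\cap T=O_p(\cE)$, so
$T\cap OR=O_p(\cE)$. By the modular law $T_1=O_p(\cE)T_0$, which is $T\cap F^*(\cN_\Gamma)$ by
6.4(a). Thus
\[
T^*=OT_1R_1\qquad\text{and}\qquad\delta(\cE)=\{U\le T\mid U\cap T_1\in\cE^s\}.
\]
As $T^*\in\cF^s$, 1.4(b) gives $TR_1\in\cF^s$. Hence, by the two parts of 5.1, a subgroup $U\le T$
lies in $\cE^s$ if and only if $UR_1\in\cF^s$. If $OR\le P\le S$ then
$P\cap T^*=O(P\cap T_1)R_1$, and therefore
\[
P\in\delta(\cF)\iff P\cap T_1\in\cE^s\iff P\cap T\in\delta(\cE).\tag{$*$}
\]

Apply $(*)$ to $P=S_w$ with $w\in\bW(\cN^s)$. It says that $\cN$, as a partial group, is the
restriction of $\cN_\Gamma$ to $\delta(\cE)$. By 6.4(b) and 1.5(a), $\cN$ is then a regular locality
on $\cE$. In particular $\cE=\cF_T(\cN)$. By 2.2, applied to $\cN_0\norm\cN_0$, the locality $\cN_0$
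is generated by the normalizers of members of $\cE^{cr}$. These normalizers lie in $\cN$, so
$C_S(\cN)\le C_S(\cN_0)=R$, and equality holds by 4.5.

Next apply $(*)$ to $P=OVR$ with $V\le T$. Here $P\cap T=VO_p(\cE)$, so the last assertion of 6.4(b)
shows that $VR\in\delta(\cF)$ if and only if $V\in\delta(\cE)$. This proves (1).

For (2) it suffices, by 4.2, to show that $\cL$ is adapted to $\cN$. Let $u$ and $v$ be as in 4.1,
and put $U=S_u\cap T_1$ and $V=S_v\cap R_1$. Then $U\in\cE^s$ by $(*)$. As $OT\le S_v$, we have
$OT_1V=S_v\cap T^*\in\cF^s$, and so $TV\in\cF^s$. Now 5.1(b) gives $UV\in\cF^s$. Since $UV\le T^*$,
it follows that $UV\in\delta(\cF)$, and $UV\le S_u\cap S_v\cap TC$.
\end{proof}

\section*{Section 8: Components and $E$-balance}

In this section $\cL$ is regular. By section 7, the hypotheses of 4.2 and 6.5 hold for every partial
normal subgroup of every regular locality.

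\begin{st}{Lemma 8.1}
A partial subnormal subgroup $\cK$ of $\cL$ is a component if and only if it is an atom of the
locality $\cK$.
\end{st}

\begin{proof}
If $\cK$ is an atom of itself then $O_p(\cK)=Z(\cK)\ne\cK$, and this group contains every proper
partial normal subgroup. So $\cK/Z(\cK)$ is simple, and $\cK=O^p(\cK)$ by 2.3(b). Conversely let
$\cK$ be a component. If $\cM\norm\cK$ and $\cM\nsubseteq Z(\cK)$, then $\cM Z(\cK)=\cK$, so $\cM$
contains $O^p(\cK)=\cK$. As $\cK$ is not a $p$-group, it follows that $O_p(\cK)=Z(\cK)$ and that
$\cK$ is an atom.
\end{proof}

\begin{proof}[Proof of Theorem D]
Put $\cA=A(\cL)$. Applying 6.5 along a subnormal series shows that each component $\cK=A(\cK)$ lies
in $\cA$. So $\cL$ and $\cA$ have the same components. Also $A(\cA)=\cA$ by 6.5, so
$\cA=\cM C_\cA(\cM)$ for each $\cM\norm\cA$, by 6.2. The factorization in 1.3(c) then shows, as in
4.2(a), that partial normal subgroups of $\cM$ are partial normal in $\cA$. Hence every partial
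subnormal subgroup of $\cA$ is partial normal. As $\cA$ centralizes $O_p(\cA)$, Lemma 8.1 now
identifies the components with the atoms of $\cA$. Thus $E(\cL)=\cK_1\cdots\cK_n=\cA$.

The commutator relations follow from 6.2 and 4.2(b). The two assertions $F^*(\cL)=O\cA$ and
$C_S(F^*(\cL))\le T^*$ follow from 6.4(a), as $C_S(F^*(\cL))=C_S(F^*(\cL^s))$ by section 7. Finally
$H$ is a group since $T^*\in\Delta$, and $\cL=F^*(\cL)H$ by 1.3(b). For $h\in H$ and
$w=(g_1,\dots,g_k)\in\bD$, the word $(h^{-1},g_1,h,\dots,h^{-1},g_k,h)$ is in $\bD$ via
$(S_w\cap T^*)^h$. So $H$ acts on $\cL$, as in 4.2(a).
\end{proof}

Let $X\le S$ be fully normalized, and put $\cF_X=N_\cF(X)$. By [He2, Section 9], the elements and
words $w$ of $N_{\cL^s}(X)$ with $N_{S_w}(X)\in\cF_X^s$ form a proper locality
$(\cL_X^s,\cF_X^s,N_S(X))$ on $\cF_X$. The next result is the $E$-balance theorem (III.9.9, in the
stronger form given in [He4]).

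\begin{st}{Proposition 8.2}
$A(\cL_X^s)\subseteq A(\cL^s)$.
\end{st}

\begin{proof}
Put $T=S\cap A(\cL^s)$, so that $T\in\cF^s$ by 6.3. The group $XN_T(X)$ is $T$-centric by 3.2(a), and
hence subcentric by 3.6. So $N_T(X)\in\cF_X^s$. Now apply 6.3 to
$A(\cL^s)\cap\cL_X^s\norm\cL_X^s$, which meets $N_S(X)$ in $N_T(X)$.
\end{proof}

\begin{proof}[Proof of Theorem E]
Point (a) is contained in Theorem C.

(b) Let $\cL_X$ be the restriction of $\cL^s_X$ to $\delta(\cF_X)$. Let $w$ be a word in its domain,
and put $P=N_{S_w}(X)\cap A(\cL_X^s)$. By 6.4(a) and the modular law, $O_p(\cF_X)P\in\cF_X^s$. So
$PX\in\cF^s$ by 1.4. As $PX\le S_w\cap T^*$ by 8.2, $w$ is in the domain of $\cL$. This proves
existence. Any other such locality $\cL'$ normalizes $X$, by 1.5(b), so its domain is contained in
that of $\cL_X$. Since $\cL'\cong\cL_X$, the two domains have equally many words of each length, and
so are equal.

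(c) Suppose first that $Z\le Z(\cL)$, and use bars for images modulo $Z$. By [He2, Proposition 2(b)
and Section 9], $(\overline\cL,\overline\Delta,\overline S)$ is a proper locality on $\cF/Z$, and
$P\le S$ is subcentric if and only if $\overline P$ is. By 1.3(d),
$\overline O=O_p(\overline\cL)$. So 6.4(a) gives $\overline{F^*(\cL)}=F^*(\overline\cL)$, and hence
$\overline\Delta=\delta(\cF/Z)$.

In general, if $Z\ne1$ then $Z_1=Z\cap Z(S)$ is non-trivial, and is central in $\cL=O^p(\cL)S$. So
$\cL/Z_1$ is regular. The image of $O^p(\cL)$ contains $O^p(\cL/Z_1)$, so $Z/Z_1$ satisfies the
hypothesis in $\cL/Z_1$. Induction on $|Z|$ completes the proof.
\end{proof}

\begin{thebibliography}{AKO}

\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and
topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

\bibitem[As]{As} M. Aschbacher, \emph{The generalized Fitting subsystem of a fusion system},
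Mem. Amer. Math. Soc. 209 (2011).

\bibitem[Ch1]{Ch1} A. Chermak, \emph{Fusion systems and localities}, Acta Math. 211 (2013), 47--139.

\bibitem[Ch2]{Ch2} A. Chermak, \emph{Finite localities I}, Forum Math. Sigma 10 (2022);
arXiv:1505.07786.

\bibitem[Ch3]{Ch3} A. Chermak, \emph{Finite localities II}, arXiv:1505.08110.

\bibitem[Ch4]{Ch4} A. Chermak, \emph{Finite localities III}, arXiv:1610.06161.

\bibitem[CH]{CH} A. Chermak and E. Henke, \emph{Fusion systems and localities -- a dictionary},
Adv. Math. 410 (2022); arXiv:1706.05343.

\bibitem[GH]{GH} V. Grazian and E. Henke, \emph{Kernels of localities}, Forum Math. Sigma 10 (2022);
arXiv:2109.10962.

\bibitem[He1]{He1} E. Henke, \emph{Products of partial normal subgroups}, Pacific J. Math. 279
(2015), 255--268.

\bibitem[He2]{He2} E. Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. 371 (2019);
arXiv:1506.01458.

\bibitem[He3]{He3} E. Henke, \emph{Extensions of homomorphisms between localities}, Forum Math.
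Sigma 9 (2021); arXiv:2006.12626.

\bibitem[He4]{He4} E. Henke, \emph{Commuting partial normal subgroups and regular localities},
Mem. Amer. Math. Soc.; arXiv:2103.00955.

\bibitem[HB]{HB} B. Huppert and N. Blackburn, \emph{Finite groups III}, Springer, 1982.

\bibitem[KS]{KS} H. Kurzweil and B. Stellmacher, \emph{The theory of finite groups}, Springer, 2004.

\bibitem[Mo]{Mo} R. Molinier, \emph{Alperin's fusion theorem for localities}, Comm. Algebra 46
(2018).

\end{thebibliography}
\end{document}
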